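\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\proof{\noindent{\bf Proof.}\ }
\def\endpf{\hfill$\square$\par\medskip}
\newcommand{\CC}{{\cal C}}
\newcommand{\tCC}{\tilde{\cal C}}
\newcommand{\CD}{{\cal D}}
\newcommand{\CG}{{\cal G}}
\newcommand{\CJ}{{\cal J}}
\newcommand{\CL}{{\cal L}}
\newcommand{\CN}{{\cal N}}
\newcommand{\CO}{{\cal O}}
\newcommand{\CS}{{\cal S}}
\newcommand{\CU}{{\cal U}}
\newcommand{\CW}{{\cal W}}
\newcommand{\CX}{{\cal X}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\La}{\Lambda}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\de}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{{\rm i}}
\newcommand{\jac}{{\rm Jac}(\CC)}
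\newcommand{\Ab}{{\rm Ab}}
\newcommand{\res}{{\rm res}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\hh}{\hat h}
\newcommand{\sh}[1]{\hat h^{(#1)}}
\newcommand{\SH}[1]{\widehat H^{(#1)}}
\def\Fdb{Fa\`a di Bruno}

\begin{document}
\begin{center}
{\huge The global super Krichever map and\\[2mm] non--projective super Jacobians}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}
\noindent{\bf Abstract}.
We realize the Jacobian super KP hierarchy globally, by commuting rational vector fields on the space of super divisors of degree $g$ of an arbitrary smooth SKP curve of genus $g$. The \Fdb\ recursion is then a cocycle condition on the whole locus which the super Krichever map sends to the big cell. This locus is open in a super torus of dimension $g|g$, on which the flows are linear and whose quotient by the first flow is the super Jacobian. We give a necessary and sufficient condition for these tori to be projective, and show that it fails for suitable generic SKP curves of every genus $g\ge2$. This answers a question of Bergvelt and Rabin.

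\section{Introduction}

This note concerns the algebraic geometric solutions of the Jacobian super KP hierarchy (JSKP) of Mulase and Rabin \cite{Mu,Rab}, and the space on which they are defined. The super Krichever map \cite{MuRab} produces them from a line bundle on a super curve $\CC$ of genus $g$ over a Grassmann algebra. Falqui, Reina and Zampa \cite{FRZ} studied this map by means of the symmetric product $S_g\tCC$ of the dual curve, which parametrizes effective super divisors. Their main result identifies the \Fdb\ recursion of the hierarchy with the cocycle condition for deformations of the line bundle and its sections. Their construction is analytic and takes place near one divisor, after a choice of trivializations and coordinates. It assumes that $\CC$ is a generic SKP curve and that the marked point is not a Weierstrass point. They also expected the super Jacobian to be a quotient of $S_g\tCC$.

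The main results on this Jacobian are due to Bergvelt and Rabin \cite{BerRab}. For generic SKP curves they constructed it as a super torus. They proved that it is projective, and that the tau function is expressed by super theta functions, provided the even period matrix is symmetric. They asked whether the Jacobian is always projective, asked for a sharp criterion, and knew no example in which the symmetry fails. Since then Abel's theorem has been proved for general super curves \cite{RR}, the Picard superscheme has been constructed for cohomologically flat families \cite{BHP}, and the cohomology and degree zero Picard group of super tori have been studied in \cite{BGJRS}. To our knowledge the questions of \cite{BerRab} have remained open.

We first make the result of \cite{FRZ} global and algebraic, for every smooth SKP curve and every marked point, and find its exact domain (Theorem \ref{th:fdb}). The idea is to define the currents first and to read the flows off their poles. We then identify this domain with an open part of a super torus of dimension $g|g$, and obtain the expected quotient (Theorems \ref{th:inv} and \ref{th:quot}).

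The global geometry turns out to differ from the classical one. We give a sharp criterion for projectivity (Proposition \ref{prop:riem}). Over {\em every} curve of genus $g\ge2$ we construct generic SKP curves whose Jacobian has no line bundle with non--zero Chern class, and we determine exactly for which split curves with only constant functions this can happen (Theorem \ref{th:nonproj}). Super theta functions therefore do not exist in general. The solutions can nevertheless always be written with ordinary theta functions (Proposition \ref{prop:theta}).

Several of our tools are graded versions of classical ones. The vector fields generalize Dubrovin's equations \cite{Dub}. The torus is a generalized Jacobian in the sense of Rosenlicht \cite{Serre}, and the use of a trivialization along a divisor to dispense with cohomological flatness is due to Raynaud \cite{Ray}. The criterion extends Riemann's first bilinear relation.

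The paper is arranged as follows. Section \ref{s:jskp} recalls the hierarchy and Section \ref{s:def} the deformations of super divisors. Section \ref{s:fdb} constructs the flows and the \Fdb\ polynomials. Section \ref{s:jac} is devoted to the super Jacobian and Section \ref{s:theta} to its line bundles. Appendix \ref{app} collects what we need about super curves.

\section{The Jacobian super KP hierarchy}\label{s:jskp}

Throughout, $\La=\La_0\oplus\La_1$ is a finitely generated complex Grassmann algebra with maximal ideal $\fm$. Products, supermanifolds and vector fields are relative to $\La$. We put
$$V:=\La((z^{-1}))[\theta],\qquad V_-:=z^{-1}\La[[z^{-1}]][\theta],\qquad e_{2k+p}:=\theta^pz^k\quad(p=0,1).$$
The symbol $O(z^{-1})$ stands for an element of $V_-$, possibly depending on parameters. The {\em big cell} of the super Grassmannian consists of the submodules $W$ with $V=W\oplus V_-$.

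We use the form of the hierarchy introduced in \cite{FRZ2}, where its equivalence with that of \cite{Mu,Rab} is proved. Let $\CD=\de_\varphi+\varphi\de_x$, and let $\hh=\theta+\varphi z+O(z^{-1})$ be an odd series depending on $(x,\varphi)$. Its {\em \Fdb\ polynomials} are
\begin{equation}\label{eq:fdb}
\sh0:=1,\qquad \sh{k+1}:=(\CD+\hh)\sh k .
\end{equation}
Their span over the functions of $(x,\varphi)$ has a unique basis $\SH k=e_k+O(z^{-1})$, $k\ge0$, whose elements are called {\em currents}. With times $t_k$ of parity $k$, the hierarchy reads
\begin{equation}\label{eq:jskp}
\de_{t_k}\hh=(-1)^k\CD\SH k,\qquad k\ge1 .
\end{equation}

Let $\CC$ be a smooth super curve with reduced curve $C$ of genus $g\ge1$, and write $\CO_\CC/\fm\CO_\CC=\CO_C|\CS$ (see Appendix \ref{app}). It is an {\em SKP curve} if $\deg\CS=0$, and a {\em generic} one if in addition $\CS\not\simeq\CO_C$. Until Section \ref{s:theta}, $\CC$ is an arbitrary SKP curve. We fix an irreducible divisor $D$ supported at any point $p_\infty$, and local coordinates $(z^{-1},\theta)$ in which $D$ has equation $z^{-1}=0$. The super Krichever map sends a line bundle $\CL$ with a trivialization $\eta$ near $p_\infty$ to $W=\eta(H^0(\CC,\CL(\infty D)))\subset V$. As the currents have $\SH0=1$, we are interested in the points $W$ of the big cell which contain $1$.

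\section{Deformation of super divisors and of their sections}\label{s:def}

Put $\CX:=S_g\tCC$, and let $\pi$ denote the projection of $\CC\times T$ to any base $T$. We use the following results of \cite{DPHRSS}, extended to curves over $\La$ in \cite[Section 4]{FRZ}. The space $\CX$ is a supermanifold of dimension $g|g$ with reduced space $S_gC$. It carries a universal effective relative divisor $\Delta\subset\CC\times\CX$ of degree $g$. If $(y,\theta)$ is a chart of $\CC$ around the support of a given divisor, then near that divisor $\Delta$ has an equation
\begin{equation}\label{eq:univ}
f=y^g+\sum_{j=1}^g(c_j+\theta\varsigma_j)y^{g-j},
\end{equation}
and the $c_j,\varsigma_j$ are coordinates on $\CX$.

Let $f_\alpha$ be local equations of $\Delta$ on an open covering $\{U_\alpha\}$, and put $g_{\alpha\beta}:=f_\alpha/f_\beta$. We regard a section $s$ of $\CO(\Delta+\infty D)$ as a meromorphic function, with local representatives $s_\alpha=f_\alpha s$. For a vector field $\xi$ on $\CX$ we write $\xi\log f:=f^{-1}\xi f$. Differentiating $s_\alpha=g_{\alpha\beta}s_\beta$ gives
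\begin{equation}\label{eq:coc}
\xi s_\alpha-g_{\alpha\beta}\,\xi s_\beta=(\xi\log g_{\alpha\beta})\,s_\alpha .
\end{equation}
This is the {\em cocycle condition} of \cite{FRZ}. It says that $(\xi\log g_{\alpha\beta},\xi s_\alpha)$ defines a class in the first hypercohomology of the complex $\CO\stackrel{s}{\to}\CO(\Delta+\infty D)$. For the complex $\CO\stackrel{1}{\to}\CO(\Delta)$ the first relative hypercohomology is $\pi_*\CO_\Delta(\Delta)$, and the class of $\xi$ is
$$\kappa(\xi):=\mbox{the polar part of }\xi\log f_\alpha\mbox{ along }\Delta .$$

\begin{lemma}\label{lem:ks}
The map $\kappa:T_\CX\to\pi_*\CO_\Delta(\Delta)$ is an isomorphism.
\end{lemma}
\proof By (\ref{eq:univ}), $\kappa$ sends the coordinate vector fields to $y^{g-j}/f$ and $-\theta y^{g-j}/f$, $1\le j\le g$. These form a basis, by division by $f$.\endpf

Let $\CU\subset\CX$ be the open part supported on the divisors $Z\in S_gC$ with
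\begin{equation}\label{eq:U}
H^0(C,\CO_C(Z-p_\infty))=H^0(C,\CS(Z-p_\infty))=0 .
\end{equation}
The two bundles have degree $g-1$. Hence $\CU$ is Zariski open and dense, and their $H^1$ vanishes as well. By Lemma \ref{lem:bc},
\begin{equation}\label{eq:van}
\pi_*\CO(\Delta-D)=R^1\pi_*\CO(\Delta-D)=0\quad\mbox{on }\CU .
\end{equation}
The first condition in (\ref{eq:U}) implies that $\Delta$ does not meet $D$ over $\CU$. We may thus assume that $U_0$ is a neighbourhood of $D$ with $f_0=1$, and that no other $U_\alpha$ meets $D$. Put $\CW:=\pi_*\CO(\Delta+\infty D)|_\CU$. Its sections are determined by their expansions along $D$.

\begin{proposition}\label{prop:cell}
The sheaf $\CW$ has a unique global basis of the form $\SH k=e_k+O(z^{-1})$, $k\ge0$. The $\La$--points $Z$ of $\CU$ give, through $W_Z:=H^0(\CC,\CO(Z+\infty D))$, exactly the Krichever points of $(\CC,D,z^{-1},\theta)$ which lie in the big cell and contain $1$.
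\end{proposition}
\proof Apply (\ref{eq:van}) to the inclusion $\CO(\Delta-D)\subset\CO(\Delta+nD)$. It shows that taking principal parts is an isomorphism $\pi_*\CO(\Delta+nD)\to\bigoplus_{k=0}^{2n+1}\CO_\CU\, e_k$. This gives the basis, with $\SH0=1$, and shows that each $W_Z$ is in the big cell.

Conversely, let $W$ come from $(\CL,\eta)$. The kernel and cokernel of $W\to V/V_-$ are $H^0$ and $H^1$ of $\CL(-D)$. If both vanish, the same holds modulo $\fm$, by the cohomology base change theorem \cite{BHP}, and so $\deg\CL=g$. If moreover $1\in W$, then $\eta^{-1}(1)$ is an even global section of $\CL$ which does not vanish at $p_\infty$. Its divisor $Z$ satisfies (\ref{eq:U}), and $W=W_Z$.\endpf

\section{The global super \Fdb\ polynomials}\label{s:fdb}

Each $\SH k$ is a rational function on $\CC\times\CU$ with at most a simple pole along $\Delta$. By Lemma \ref{lem:ks} there is a unique algebraic vector field $\xi_k$ on $\CU$, of parity $k$, for which $\kappa(\xi_k)$ is the polar part of $\SH k$ along $\Delta$. In other words,
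\begin{equation}\label{eq:r}
r_{k,\alpha}:=\SH k-\xi_k\log f_\alpha\quad\mbox{is regular along }\Delta .
\end{equation}
We adjoin an odd variable $\varphi$ and define
$$\nabla_k:=\xi_k+\SH k,\qquad \CD:=\de_\varphi+\xi_1+\varphi\,\xi_2,\qquad \hh:=\SH1+\varphi\SH2 .$$

\begin{theorem}\label{th:fdb}
For every SKP curve $\CC$ and every irreducible divisor $D$, the following statements hold on the whole of $\CU$.
\begin{itemize}
\item[i.] The $\xi_k$ supercommute, and $\xi_j\SH k=(-1)^{jk}\xi_k\SH j$.
\item[ii.] The operators $\nabla_k$ and $\CD+\hh$ preserve $\CW[\varphi]$. The recursion (\ref{eq:fdb}) is the cocycle condition (\ref{eq:coc}) for the deformation of $\sh k$ along $\CD$.
\item[iii.] The $\sh k$ form a basis of $\CW[\varphi]$, and $\xi_k\hh=(-1)^k\CD\SH k$.
\item[iv.] The Taylor expansion of $\hh$ along the flows at a $\La$--point $Z$ of $\CU$ is a solution of (\ref{eq:jskp}), whose currents span $W_Z$ at the origin.
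\end{itemize}
\end{theorem}
\proof i. Put $F:=\xi_j\SH k-(-1)^{jk}\xi_k\SH j$. Near $\Delta$, equation (\ref{eq:r}) gives
$$F=[\xi_j,\xi_k]\log f_\alpha+\xi_jr_{k,\alpha}-(-1)^{jk}\xi_kr_{j,\alpha}.$$
Thus $F$ has at most a simple pole along $\Delta$, with polar part $\kappa([\xi_j,\xi_k])$. Near $D$ we have $F=O(z^{-1})$, because the $e_k$ are constant on $\CU$. So $F$ is a section of $\pi_*\CO(\Delta-D)$, and $F=0$ by (\ref{eq:van}). Lemma \ref{lem:ks} then gives $[\xi_j,\xi_k]=0$. It follows that the $\nabla_k$ supercommute too.

ii. By (\ref{eq:r}), $\xi_k\log g_{\alpha\beta}=r_{k,\beta}-r_{k,\alpha}$. With this substitution, (\ref{eq:coc}) for a section $s$ of $\CW$ becomes
$$(\xi_k+r_{k,\alpha})s_\alpha=g_{\alpha\beta}\,(\xi_k+r_{k,\beta})s_\beta .$$
The $r_{k,\alpha}$ have poles only along $D$. The cocycle condition therefore says precisely that the functions $(\xi_k+r_{k,\alpha})s_\alpha$ represent a new section of $\CW$. On $U_0$ we have $r_{k,0}=\SH k$, so this section is $\nabla_ks$. The same computation applies to $\CD$, with $r_{1,\alpha}+\varphi r_{2,\alpha}$ in place of $r_{k,\alpha}$. The new section is then $(\CD+\hh)s$.

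iii. We have $\CD+\hh=\de_\varphi+\nabla_1+\varphi\nabla_2$, and its square is $\nabla_2$ by (i). Hence
$$\sh{2k}=\nabla_2^k\,1,\qquad \sh{2k+1}-\varphi\sh{2k+2}=\nabla_2^k\SH1 .$$
These series are $z^k$ and $\theta z^k$ plus terms of lower degree in $z$. They are thus related to the $\SH k$ by a unitriangular matrix, and the $\sh k$ form a basis. Moreover, by (i),
$$\xi_k\hh=\xi_k\SH1+(-1)^k\varphi\,\xi_k\SH2=(-1)^k(\xi_1+\varphi\xi_2)\SH k=(-1)^k\CD\SH k .$$

iv. Let $Y:=\varphi\xi_1+x\xi_2+\sum_kt_k\xi_k$. The map $F\mapsto(e^YF)(Z)$ is a homomorphism $\CO(\CU)[\varphi]\to\La[[x,\varphi,{\bf t}]]$. By (i) it carries $\xi_k$ to $\de_{t_k}$ and $\CD$ to $\de_\varphi+\varphi\de_x$. It therefore carries the $\sh k$ and the $\SH k$ to the \Fdb\ polynomials and the currents of the image of $\hh$. The claim follows from (iii).\endpf

By Proposition \ref{prop:cell}, the theorem covers all the normalized Krichever data in the big cell.

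\section{The super Jacobian as a quotient}\label{s:jac}

From now on we use the analytic topology. Put $\Gamma:=H^1(C,\BZ)$, and let $J:=H^1(C,\CO_C)/\Gamma$ be the Jacobian of $C$. We identify a finite free $\La$--module with the associated affine superspace.

The module $H^1(\CC,\CO_\CC)$ need not be free. However, Lemma \ref{lem:bc} shows that
$$M_D:=H^1(\CC,\CO(-D))$$
is always free of rank $g|g$. Let $\BZ_!$ be the extension by zero of the constant sheaf on $C-\{p_\infty\}$, and let $\CG$ be the sheaf of even units equal to $1$ on $D$. The map $\exp(2\pi\ii\,\cdot)$ gives an exact sequence
$$0\to\BZ_!\to\CO(-D)_0\to\CG\to1 .$$
Since $H^1(C,\BZ_!)=\Gamma$, we get a map $\Gamma\to M_D$, whose reduction is the period lattice of $J$. Thus $\CJ:=M_D/\Gamma$ is a super torus of dimension $g|g$ with reduced space $J$.

Let $T$ be a super polydisc. The group $H^1(\CC\times T,\CG)$ classifies line bundles with a trivialization along $D$. By the sequence above and Lemma \ref{lem:bc}, its degree zero part is $(M_D\otimes_\La\CO(T))_0/\Gamma=\Hom(T,\CJ)$. These pairs have no non--trivial automorphisms, since $\pi_*\CO(-D)=0$. Hence $\CJ$ classifies them over every supermanifold. In particular $\CO(\Delta-gD)$, trivialized along $D$ by $z^{-g}$, defines a morphism $\Ab_D:\CU\to\CJ$.

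Consider the two translates of the theta divisor
$$\Theta:=\{L\in J: h^0(L((g-1)p_\infty))>0\},\qquad \Theta_\CS:=\{L\in J:L\otimes\CS\in\Theta\}.$$
Let $\CJ^\circ\subset\CJ$ be the open part over the complement of $\Theta\cup\Theta_\CS$, and let $[e_k]$ be the image of $e_k$ under the connecting map $V/V_-\to M_D$.

\begin{theorem}\label{th:inv}
For every SKP curve, $\Ab_D$ is an isomorphism of $\CU$ onto $\CJ^\circ$. Up to a universal non--zero constant, it carries $\xi_k$ to the translation invariant vector field $[e_k]$. These fields span the tangent sheaf, and the coefficients of the currents are meromorphic on $\CJ$.
\end{theorem}
\proof The reduced map is $Z\mapsto\CO_C(Z-gp_\infty)$. If $L\notin\Theta$ then $h^0(L(gp_\infty))=1$, so this map is a bijection onto $J-(\Theta\cup\Theta_\CS)$.

The cocycle defining $\Ab_D$ differs from $g_{\alpha\beta}$ only by powers of $z$, which are constant on $\CU$. So, up to the factor $2\pi\ii$, the differential of $\Ab_D$ is $\xi\mapsto[\xi\log g_{\alpha\beta}]$. Up to sign this is $\kappa$ followed by the connecting map of
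$$0\to\CO(-D)\to\CO(\Delta-D)\to\CO_\Delta(\Delta)\to0 .$$
It is an isomorphism by Lemma \ref{lem:ks} and (\ref{eq:van}). This proves the first claim.

We saw that $\xi_k\log g_{\alpha\beta}=r_{k,\beta}-r_{k,\alpha}$. For $\alpha\ne0$ the function $r_{k,\alpha}$ is regular, while $r_{k,0}-e_k$ is a section of $\CO(-D)$. Hence the class of this cocycle is $\pm[e_k]$ at all points. The $[e_k]$ generate $M_D$, because $H^1(\CC,\CO(nD))=0$ for large $n$.

Finally let $T\subset\CJ$ be a small polydisc, and let $\CL$ be the universal bundle on $\CC\times T$ twisted by $gD$. Extend its trivialization to a neighbourhood of $D$. For $n\ge g-1$ the sheaf $\pi_*\CL(nD)$ is free of rank $n+1|n+1$, by Lemma \ref{lem:bc}. Taking principal parts is a holomorphic square matrix $\pi_*\CL(nD)\to\bigoplus_{k=0}^{2n+1}\CO_Te_k$, which is invertible on $T\cap\CJ^\circ$. Its inverse is meromorphic, by Cramer's rule for the reduced matrix and a finite expansion in nilpotents. Thus the sections $\sigma_k$ with principal part $e_k$ have meromorphic coefficients. Over $\CJ^\circ$ the divisor of $\sigma_0=1+O(z^{-1})$ is $\Delta$. The currents are therefore obtained from the series $\sigma_k/\sigma_0$ by unitriangular elimination, and have meromorphic coefficients too.\endpf

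We now forget the trivialization. The sequence $0\to\CO(-D)\to\CO\to\CO_D\to0$ gives
\begin{equation}\label{eq:M}
M:=H^1(\CC,\CO_\CC)=M_D/\La[e_1],
\end{equation}
and likewise on $\CC\times T$. If $H^0(C,\CS)=0$, then $[e_1]$ is non--zero modulo $\fm$, so $M$ is free. In that case $\jac:=M/\Gamma$ is the super Jacobian of \cite{BerRab}. By the ordinary exponential sequence, $\CO(\Delta-gD)$ then defines a morphism $\Ab:\CX\to\jac$ on all of $\CX$.

\begin{theorem}\label{th:quot}
i. For every SKP curve and every super polydisc $T$, the group of degree zero line bundles on $\CC\times T$ is the quotient of $\Hom(T,\CJ)$ by the translations along $\xi_1$.

ii. If $\CC$ is generic, $\jac$ is the following quotient of $S_g\tCC$. Its topological space is $S_gC$ modulo linear equivalence, and $\Ab^*$ identifies its structure sheaf with
$$\{F\in\Ab_*\CO_\CX:\ \xi_1F=0\mbox{ on }\CU\}.$$
\end{theorem}
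\proof Part (i) follows from (\ref{eq:M}) and the two exponential sequences.

In (ii) the topological statement is classical. Let $J'\subset J$ be the set of $L$ such that $L(gp_\infty)$ and $L\otimes\CS(gp_\infty)$ are non--special. Its complement has codimension at least two, since the special bundles of degree $g$ are the $K(-Z)$ with $Z\in S_{g-2}C$. Here $K$ is the canonical bundle.

Over $J'$ the reduced Abel map is an isomorphism. The differential of $\Ab$ is surjective there, because the cokernel of $\pi_*\CO_\Delta(\Delta)\to R^1\pi_*\CO$ is $R^1\pi_*\CO(\Delta)=0$. Hence over $J'$ the map $\Ab$ is locally a projection with fibre $\BC^{0|1}$. By Theorem \ref{th:inv} and (\ref{eq:M}), its vertical direction is spanned by $\xi_1$ on $\CU$. In particular $\Ab^*$ is injective and its image is killed by $\xi_1$.

Conversely, let $\Omega\subset J$ be open, and let $F$ be a function on $\Ab^{-1}(\Omega)$ killed by $\xi_1$. As $\CU$ is dense, the vertical derivative of $F$ vanishes everywhere over $\Omega\cap J'$. So $F=\Ab^*G$ there. The structure sheaf of $\jac$ is locally a finite sum of copies of $\CO_J$, and $G$ extends to $\Omega$ by Hartogs' theorem. By density, $F=\Ab^*G$ on $\Ab^{-1}(\Omega)$.\endpf

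Let $A_j,B_j$ be a symplectic basis of $\Gamma$. On $M_D$, or on $M$ when it is free, we can choose linear coordinates $(u|\nu)$ in which the $A_j$ and the $B_j$ are the columns of
\begin{equation}\label{eq:per}
\begin{pmatrix}I\\0\end{pmatrix}\qquad\mbox{and}\qquad\begin{pmatrix}Z_e\\Z_o\end{pmatrix}.
\end{equation}
We call such coordinates {\em normalized}. For $M$, the blocks $Z_e$ and $Z_o$ are, up to conventions, the even and odd period matrices of \cite{BerRab}. We orient the basis so that the reduction $\tau$ of $Z_e$ is a Riemann matrix. Let $\vartheta(u)$ be the translate of Riemann's theta function of $\tau$ which vanishes on $\Theta$, and put $\zeta:=-(2\pi\ii)^{-1}{\rm grad}\log\vartheta$.

\begin{proposition}\label{prop:theta}
For every SKP curve, the substitution
$$\Psi(u|\nu):=\big(u+(Z_e-\tau)\zeta(u)\ \big|\ \nu+Z_o\zeta(u)\big)$$
is an isomorphism of $(J-\Theta)\times\BC^{0|g}\times{\rm Spec}\,\La$ onto the part of $\CJ$ over $J-\Theta$. It turns each coefficient of each current into a polynomial in $\nu$ and the generators of $\La$, whose coefficients are abelian functions on $J$ with poles on $\Theta\cup\Theta_\CS$.
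\end{proposition}
\proof The map $\Psi$ is the identity modulo $\fm$, so it is an automorphism of the open set $\vartheta\ne0$. For ${\bf m},{\bf n}\in\BZ^g$ we have $\zeta(u+{\bf m}+\tau{\bf n})=\zeta(u)+{\bf n}$. Therefore
$$\Psi(u+{\bf m}+\tau{\bf n}\,|\,\nu)=\Psi(u|\nu)+({\bf m}+Z_e{\bf n}\,|\,Z_o{\bf n}),$$
and $\Psi$ descends to the quotients. Composition with $\Psi$ is given by a finite Taylor expansion, so it preserves meromorphic functions. Now apply Theorem \ref{th:inv}.\endpf

The inverse of $\Psi$ is found by finitely many iterations, and involves only $\zeta$ and its derivatives. Since the flows are linear, all the solutions of Theorem \ref{th:fdb} are rational expressions in $\nu$ and in ordinary theta functions of $u$ and their derivatives, with $(u|\nu)$ an affine function of the times. No symmetry of $Z_e$ is needed.

\section{Super theta functions}\label{s:theta}

Let ${\cal T}=M/\Gamma$ be any super torus over $\La$. This means that $M$ is free, and that the homomorphism $\Gamma\to M_0$ reduces modulo $\fm$ to the inclusion of a lattice. The Chern class of a line bundle on $\cal T$ is an integral alternating form on $\Gamma$. By \cite{LPW}, a compact complex supermanifold embeds in a projective superspace if and only if it has a line bundle with ample reduction. So the next proposition decides when $\cal T$ is projective.

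Let $P\subset\Hom(\Gamma,\La_0)$ be the $\La_0$--module of restrictions to $\Gamma$ of the even $\La$--linear forms on $M$. For the tori of Section \ref{s:jac}, let $E_0$ be the principal polarization of $J$, which is the cup product up to sign.

\begin{proposition}\label{prop:riem}
An integral alternating form $E$ on $\Gamma$ is the Chern class of a line bundle on $\cal T$ if and only if
\begin{equation}\label{eq:riem}
E(\gamma,\gamma')=\ell_\gamma(\gamma')-\ell_{\gamma'}(\gamma)
\end{equation}
for some homomorphism $\gamma\mapsto\ell_\gamma$ from $\Gamma$ to $P$. In particular:
\begin{itemize}
\item[i.] the $\La_0$--bilinear extension of a Chern class vanishes on every pair of elements of the kernel of $\Gamma\otimes\La_0\to M$;
\item[ii.] a non--zero multiple of $E_0$ is a Chern class if and only if $Z_e$ is symmetric in some system of normalized coordinates.
\end{itemize}
\end{proposition}
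\proof Suppose that (\ref{eq:riem}) holds. For $\gamma$ in a basis of $\Gamma$, lift $\ell_\gamma$ to a linear form on $M$. The maps $(v,c)\mapsto(v+\gamma,e^{2\pi\ii\ell_\gamma(v)}c)$ commute because $E$ is integral. They define a line bundle on $\cal T$ with class $E$.

Conversely, every line bundle becomes trivial on $M$, which is Stein and contractible. It is therefore given by multipliers $e^{2\pi\ii f_\gamma}$, where the $f_\gamma$ are even entire functions and $f_{\gamma+\gamma'}(v)\equiv f_\gamma(v+\gamma')+f_{\gamma'}(v)$ modulo $\BZ$. Up to a universal sign, which we ignore, its Chern class is \cite[Section 2]{Mum}
\begin{equation}\label{eq:chern}
E(\gamma,\gamma')=f_\gamma(v+\gamma')-f_\gamma(v)-f_{\gamma'}(v+\gamma)+f_{\gamma'}(v).
\end{equation}
Extend $\Gamma\to M_0$ linearly to $\Gamma_\BR:=\Gamma\otimes\BR$, and evaluate $f_\gamma$ at the resulting $\La$--points. This gives smooth functions $f_\gamma:\Gamma_\BR\to\La_0$. By the chain rule, $df_\gamma(v)$ lies in the finite dimensional space $P$ for every $v$.

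Choose $\rho\in C_c^\infty(\Gamma_\BR)$ with $\sum_\gamma\rho(v+\gamma)=1$, and put
$$\mu(v):=-\sum_\gamma\rho(v+\gamma)\,df_\gamma(v)\in P .$$
The relation between the $f_\gamma$ gives $\mu(v+\gamma)-\mu(v)=df_\gamma(v)$. Regard $\mu$ as a $\La_0$--valued $1$--form. Then $d\mu$ is periodic. By Stokes' theorem and (\ref{eq:chern}), its integral over any parallelogram with sides $\gamma,\gamma'$ is $E(\gamma,\gamma')$. Hence $E$ is the mean value of $d\mu$. Let $\ell_\gamma\in P$ be the mean value of the derivative $\de_\gamma\mu$ on a fixed fundamental domain. Since $d\mu(\gamma,\gamma')=(\de_\gamma\mu)(\gamma')-(\de_{\gamma'}\mu)(\gamma)$, we obtain (\ref{eq:riem}).

Condition (\ref{eq:riem}) says that $E\in\Hom(\Gamma,\La_0)\wedge P$. This gives (i), because $P$ kills the kernel in question. For (ii), let $A_j^*,B_j^*$ be the dual basis, so that $E_0=\pm\sum A_j^*\wedge B_j^*$. By (\ref{eq:per}), $P$ is spanned by the forms
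$$u_j=A_j^*+\sum_k(Z_e)_{jk}B_k^*,\qquad \lambda\nu_j=\sum_k\lambda(Z_o)_{jk}B^*_k\quad(\lambda\in\La_1).$$
The $u_j$ and the $B_j^*$ form a basis of $\Hom(\Gamma,\La_0)$. Modulo the $u_j$ we have $E_0\equiv\pm\sum(Z_e)_{jk}B_j^*\wedge B_k^*$. The condition thus means that $Z_e+NZ_o$ is symmetric for some matrix $N$ with odd entries. These are exactly the even period matrices of the normalized coordinate systems, which have even coordinates $u+N\nu$.\endpf

We now determine when the condition can fail. We allow $\CS$ to have any degree, and assume only that $H^0(C,\CS)=0$. The argument for (\ref{eq:M}) still shows that $M$ is free, so $\jac$ is a super torus. We call $\CC$ {\em odd--versal} if its odd Kodaira--Spencer map
$$(\fm/\fm^2)^*\to H^1(C,K^{-1}\otimes\CS)\oplus H^1(C,\CS^{-1})$$
is surjective (see Appendix \ref{app}).

\begin{theorem}\label{th:nonproj}
Fix a curve $C$ of genus $g\ge1$ and a line bundle $\CS$ with $H^0(C,\CS)=0$. Consider the super curves $\CC$ with $\CO_\CC/\fm\CO_\CC=\CO_C|\CS$.
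\begin{itemize}
\item[i.] If $H^0(C,K\otimes\CS)=0$, then $E_0$ is a Chern class on $\jac$ for all $\La$ and all $\CC$. In particular $\jac$ is projective.
\item[ii.] If $H^0(C,K\otimes\CS)\ne0$, there is an algebraic $\CC$ over the Grassmann algebra on two generators such that every line bundle on $\jac$ has Chern class zero.
\item[iii.] If $H^0(C,K\otimes\CS)\ne0$ and $\CC$ is odd--versal, no non--zero multiple of $E_0$ is a Chern class on $\jac$. In particular $Z_e$ is not symmetric in any normalized coordinates.
\end{itemize}
\end{theorem}
\proof i. By Serre duality, $H^1(C,\CS^{-1})=0$. We lift $C$ to a subcurve $Y\subset\CC$ of dimension $1|0$ over $\La$, given locally by $\theta_\alpha=0$. Suppose that the odd coordinates $\theta_\alpha$ generate the same ideal modulo $\fm^k$ on the overlaps. Their discrepancies modulo $\fm^{k+1}$ form a cocycle with values in $\CS^{-1}\otimes(\fm^k/\fm^{k+1})_1$. It is a coboundary, so we can correct the $\theta_\alpha$ and continue.

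The transition functions of $Y$ have coefficients in $\La_0$. Thus $Y$ comes from an ordinary smooth proper curve over $\La_0$, whose Jacobian has a theta bundle. Pull this bundle back by the restriction map $\jac\to{\rm Jac}(Y)$, which is the identity on $\Gamma$.

\smallskip
ii. We shall construct two integrals of the first kind whose periods violate Proposition \ref{prop:riem}(i).

{\em The forms to be excluded.} Let $E\ne0$ be the Chern class of a line bundle on $J$. It vanishes on pairs of elements of $H^0(K)\subset H^1(C,\BC)$. So for $\omega\in H^0(K)$, the form $E(\cdot,\omega)$ descends to $H^1(C,\CO_C)$. Let $v$ be an abelian integral of the second kind with a pole only at a point $q$. The image of $[dv]$ in $H^1(C,\CO_C)$ is, up to sign, the class of the principal part of $v$. Serre duality therefore gives an endomorphism $\Phi_E$ of $H^0(K)$ such that
\begin{equation}\label{eq:recip}
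E([dv],\omega)=\res_q\big(v\,\Phi_E\omega\big)
\end{equation}
for all such $v$. We have $\Phi_E\ne0$, because $E$ is real and $H^0(K)$ together with its conjugate spans $H^1(C,\BC)$. For $E=E_0$, equation (\ref{eq:recip}) is the classical reciprocity law, and $\Phi_{E_0}$ is a scalar.

There are only countably many $E$. Choose $\omega_1\in H^0(K)$ outside all the kernels of the $\Phi_E$. As $K$ has no base points, we can choose $\omega_2\in H^0(K)$ having no zero in common with $\omega_1$.

{\em The curve.} Take $0\ne s\in H^0(K\otimes\CS)$ and a point $q$ with $s(q)\ne0$. Put $U':=C-\{q\}$. Let $U''$ be an affine neighbourhood of $q$ with a coordinate $w$ vanishing only at $q$ and a generator $\theta$ of $\CS$. The sequence
$$0\to K^{-1}\otimes\CS\xrightarrow{\ (\omega_1,\,\omega_2)\ }\CS\oplus\CS\to K\otimes\CS\to0$$
is exact, the second map being $(\psi_1,\psi_2)\mapsto\omega_1\psi_2-\omega_2\psi_1$. Both open sets are affine. Hence there are sections $\psi_j$ of $\CS$ on $U'$ and $\chi_j$ on $U''$, and a section $a$ of $K^{-1}\otimes\CS$ on the overlap, such that
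\begin{equation}\label{eq:bez}
\omega_1\psi_2-\omega_2\psi_1=s=\omega_1\chi_2-\omega_2\chi_1,\qquad \chi_j=\psi_j+a\,\omega_j .
\end{equation}
On $U''$ we use $dw$ and $\theta$ to write all sections as functions.

Let $\La$ have odd generators $\ep_1,\ep_2$, and let $b,m,n$ be regular functions on $U''-\{q\}$. Put
\begin{equation}\label{eq:glue}
G:=(1+\ep_2b\,\de_\theta)\,(1+\ep_1a\,\theta\de_w)\,\big(1+\ep_1\ep_2(m\,\de_w+n\,\theta\de_\theta)\big).
\end{equation}
Each factor is an algebra automorphism, since $\ep_1^2=\ep_2^2=0$. Define $\CC$ by gluing the trivial deformations of the split curve over $U'$ and $U''$ by means of $G$. Thus a function $I$ on the first chart is regular at $q$ if and only if $GI$ is.

{\em The integrals.} Let $F_j:=\int\omega_j$. There are meromorphic differentials with any prescribed principal part of residue zero at $q$ and no other pole. So there are integrals of the second kind $v_j$, with a pole only at $q$, such that $v_j+m\omega_j+b\chi_j$ is regular at $q$. On $U'$ put
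$$I_j:=F_j+\ep_1\psi_j+\ep_1\ep_2v_j ,$$
where $\psi_j$ is regarded as an odd function on the split curve. Apply the factors of (\ref{eq:glue}) from right to left. The first adds $\ep_1\ep_2m\omega_j$. The second changes $\psi_j$ into $\chi_j$, by (\ref{eq:bez}). The third adds $\ep_2b\,\de_\theta(\ep_1\chi_j\theta)=\ep_1\ep_2b\chi_j$. Therefore
$$GI_j=F_j+\ep_1\chi_j\theta+\ep_1\ep_2(v_j+m\omega_j+b\chi_j),$$
which is regular at $q$. So $I_j$ is a global section of $\CO_\CC/\La$. By the exact cohomology sequence, its period class
$$\Pi_j=[\omega_j]+\ep_1\ep_2[dv_j]\in\Gamma\otimes\La_0$$
maps to zero in $M=H^1(\CC,\CO_\CC)$.

{\em The obstruction.} By (\ref{eq:recip}),
$$E(\Pi_1,\Pi_2)=\ep_1\ep_2\,\res_q(v_1\Phi_E\omega_2-v_2\Phi_E\omega_1)=-\ep_1\ep_2\,R_E(m,b),$$
where
$$R_E(m,b):=\res_q\big(m\,Q_E+b\,(\chi_1\Phi_E\omega_2-\chi_2\Phi_E\omega_1)\big),\qquad Q_E:=\omega_1\Phi_E\omega_2-\omega_2\Phi_E\omega_1 .$$
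By Proposition \ref{prop:riem}(i), $E$ is not a Chern class on $\jac$ if $R_E(m,b)\ne0$.

Let $m$ range over the span of $w^{-1},\dots,w^{-(4g-3)}$, and $b$ over $\BC w^{-1}$. We claim that the linear form $R_E$ is not zero on this space. If $Q_E\ne0$, this quadratic differential vanishes at $q$ to order at most $4g-4$, so $R_E(m,0)\ne0$ for some $m$. If $Q_E=0$, the function $\Phi_E\omega_1/\omega_1=\Phi_E\omega_2/\omega_2$ has no poles. It is thus a constant $c$, and $c\ne0$ by the choice of $\omega_1$. Then (\ref{eq:bez}) gives
\begin{equation}\label{eq:obs}
R_E(m,w^{-1})=-c\,s(q)\ne0\qquad\mbox{for every }m .
\end{equation}
Countably many hyperplanes do not cover a complex vector space. So we can choose $(m,b)$ with $R_E(m,b)\ne0$ for all $E$ at once, and (ii) follows.

\smallskip
iii. Keep the data above, with $b=w^{-1}$. As $\CC$ is odd--versal, there is a homomorphism from $\La$ to the Grassmann algebra on $\ep_1,\ep_2$ under which the first order class of $\CC$ becomes that of $\ep_1a\,\theta\de_w+\ep_2b\,\de_\theta$. The induced curve $\CC'$ is a trivial deformation over each of the affine sets $U'$ and $U''$. After a change of the two trivializations, its gluing map agrees with (\ref{eq:glue}) modulo $\ep_1\ep_2$. The remaining difference is $\ep_1\ep_2$ times an even vector field of the split curve, and every such field has the form $m\de_w+n\theta\de_\theta$. So $\CC'$ is given by (\ref{eq:glue}) for some $m$ and $n$.

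If $E$ is a non--zero multiple of $E_0$, then $\Phi_E$ is a non--zero scalar and (\ref{eq:obs}) applies. Hence $E$ is not a Chern class on ${\rm Jac}(\CC')$. This torus is the base change of $\jac$, so $E$ is not a Chern class on $\jac$ either. The last claim is Proposition \ref{prop:riem}(ii).\endpf

For a generic SKP curve $h^0(K\otimes\CS)=g-1$, so (ii) and (iii) apply in every genus $g\ge2$. The Jacobians in (ii) are not projective, and they carry no super theta functions. Indeed, let an even entire function on $M$ have non--zero reduction and be multiplied by units under $\Gamma$. It is a section of a line bundle with Chern class zero, so its reduction vanishes nowhere.

Part (iii) shows that non--projectivity is the typical behaviour. For a generic SKP curve the target of the Kodaira--Spencer map has dimension $4g-4$. Odd--versality is thus a non--empty open condition on the first order class once $\La$ has at least $4g-4$ generators. For very general $C$ the N\'eron--Severi group of $J$ is $\BZ E_0$, and then no odd--versal $\CC$ has a projective Jacobian.

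\begin{remark}\rm
The same phenomenon occurs on the torus $\CJ$ which carries the solutions. Let $\deg\CS=0$, and suppose that $s(p_\infty)=0$. This can be arranged for some $p_\infty$ if $g=2$, and for any $p_\infty$ if $g\ge3$. In (\ref{eq:bez}) we can then take the $\psi_j$ to be sections of $\CS(-p_\infty)$. Let $D$ be the constant divisor over $p_\infty$ in the chart $U'$. The branches of $I_j$ with $F_j(p_\infty)=v_j(p_\infty)=0$ vanish on $D$, so the $\Pi_j$ already map to zero in $M_D$. Thus (ii) holds for $\CJ$ as well. For these curves, the set $\Theta\cup\Theta_\CS$ in Theorem \ref{th:inv} supports no non--zero effective Cartier divisor of $\CJ$.
\end{remark}

\begin{remark}\rm
Part (ii) also applies when $g\ge2$ and $\CS$ is a theta characteristic without sections. The symmetry of the period matrix of a super Riemann surface \cite[Section 8.2]{Wit} is therefore lost under general deformations as a super curve.
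\end{remark}

\appendix
\section{Super curves}\label{app}

A {\em smooth super curve} over $\La$ is a pair $\CC=(C,\CO_\CC)$, where $C$ is a smooth connected projective complex curve and $\CO_\CC$ is a sheaf of $\La$--algebras with reduction $\CO_C$, locally isomorphic to $\CO_C\otimes\La[\theta]$. The associated {\em split curve} $\CC^{\rm sp}$ has structure sheaf $\CO_\CC/\fm\CO_\CC=\CO_C|\CS$, with the line bundle $\CS$ as its odd part. Line bundles on $\CC$ have rank $1|0$. An {\em irreducible divisor} has a local equation $y-\tilde y-\theta\tilde\rho$ with $\tilde y\in\La_0$ and $\tilde\rho\in\La_1$. These divisors are the $\La$--points of the {\em dual curve} $\tCC$ \cite{DRS,BerRab}.

The odd vector fields $a\,\theta\de_y+b\,\de_\theta$ of $\CC^{\rm sp}$ form the sheaf $(K^{-1}\otimes\CS)\oplus\CS^{-1}$. The transition functions of $\CC$ modulo $\fm^2$ define a class in its first cohomology tensored with $\fm/\fm^2$. This class is the odd Kodaira--Spencer map of Section \ref{s:theta}.

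\begin{lemma}\label{lem:bc}
Let $T$ be an algebraic or analytic supermanifold and $\CL$ a line bundle on $\CC\times T$, with reduced fibres $L_t$. Let $\{i,j\}=\{0,1\}$, and suppose that $H^i(C,L_t)=H^i(C,L_t\otimes\CS)=0$ for all $t$. Then $R^i\pi_*\CL=0$. The sheaf $R^j\pi_*\CL$ is locally free of rank $h^j(L_t)\,|\,h^j(L_t\otimes\CS)$, and it commutes with base change.
\end{lemma}
\proof Let $\CN\subset\CO_T$ be the ideal of nilpotents. The sheaf $\bar\CL:=\CL/\CN\CL$ has the form $L|L\otimes\CS$ on $C\times T_{\rm red}$, and the statement for it is Grauert's theorem. The finite filtration $\CN^k\CL$ has quotients $\CN^k/\CN^{k+1}\otimes\bar\CL$. The long exact sequences show that $R^i\pi_*\CL=0$, and that $R^j\pi_*\CL$ is filtered with quotients $\CN^k/\CN^{k+1}\otimes R^j\pi_*\bar\CL$. So any lift of a local basis of $R^j\pi_*\bar\CL$ is a basis of $R^j\pi_*\CL$. The base change map is a map of locally free modules which is bijective on the fibres, hence an isomorphism.\endpf

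The same filtration shows that algebraic and analytic cohomology agree for line bundles on $\CC$.

\end{document}
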